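\documentclass[10pt]{article}
\usepackage[hmargin=0.9in,vmargin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\title{Supersingular representations of $\GL_2(F)$ with prescribed Serre weights\\ for ramified extensions $F/\Qp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\mathrm{c\text{-}Ind}}
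\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\rbar}{\overline{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be odd, and let $F/\Qp$ be a finite ramified extension. For every generic irreducible two-dimensional mod $p$ Galois representation $\rbar$ of $F$, we construct infinitely many irreducible admissible supersingular representations of $\GL_2(F)$ whose $\GL_2(\mathcal O_F)$-socle is the direct sum of the Serre weights of $\rbar$. When $F$ is totally ramified, existence holds without genericity, and we determine all sets of Serre weights of supersingular representations. The construction links different weights through modules on which the first congruence subgroup acts nontrivially.
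\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\Qp$, with residue degree $f$ and ramification index $e$, and put $K=\GL_2(\mathcal O_F)$. The Serre weights of a smooth representation of $\GL_2(F)$ over $\Fpbar$ are the irreducible constituents of its $K$-socle. A continuous representation $\rbar:\mathrm{Gal}(\overline F/F)\to\GL_2(\Fpbar)$ also has a set $W(\rbar)$ of Serre weights, which governs the weight part of Serre's conjecture~\cite{BDJ10,Sch08,GLS15}. For irreducible $\rbar$, the mod $p$ Langlands correspondence is expected to produce an irreducible supersingular representation with these weights. A first question is whether such a representation exists at all. For $F=\Qp$, this follows from Breuil's classification~\cite{Bre03}.

Breuil and Pa\v{s}k\=unas answered the question for unramified $F$ and generic $\rbar$, by constructing irreducible supersingular representations with socle $\bigoplus_{\sigma\in W(\rbar)}\sigma$~\cite{BP12}. Schein obtained the first ramified examples, for $f=2$ and $e\leq(p-1)/2$~\cite{Sch23}. Other families of supersingular representations of ramified groups are known~\cite{Pa04,She22}, but their socles are not prescribed by $\rbar$. To our knowledge, the question has remained open for ramified fields of residue degree different from two, and in particular for totally ramified fields.

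We settle it for all residue degrees. The set $W(\rbar)$ and the genericity condition are recalled in Section~\ref{sec:notation}. For $e=1$, the condition reduces to that of~\cite{BP12}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $p$ be odd, let $F/\Qp$ be a finite extension with $e>1$, and let $\rbar$ be irreducible. If $f>1$, assume that $\rbar$ is generic. Then there is an irreducible admissible supersingular representation $\pi$ of $\GL_2(F)$ over $\Fpbar$ with
\[
\soc_K\pi\cong\bigoplus_{\sigma\in W(\rbar)}\sigma.
\]
If $W(\rbar)$ has more than two elements, as it does whenever $\rbar$ is generic, there are infinitely many pairwise non-isomorphic such $\pi$ with the same central character.
\end{theorem}

For totally ramified fields we can say exactly which sets of weights occur. Write $\sigma\mapsto\sigma^{[s]}$ for the involution $\Sym^r\otimes\det^b\mapsto\Sym^{p-1-r}\otimes\det^{b+r}$.

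\begin{theorem}\label{thm:classification}
Let $p$ be odd, and let $F\neq\Qp$ be totally ramified over $\Qp$. A nonempty set $\Sigma$ of Serre weights is the set of Serre weights of an irreducible admissible supersingular representation of $\GL_2(F)$ if and only if its elements have the same central character and it is stable under $\sigma\mapsto\sigma^{[s]}$. The representation can be chosen with multiplicity-free socle, and in infinitely many ways if $\Sigma$ has more than two elements.
\end{theorem}

By contrast, a supersingular representation of $\GL_2(\Qp)$ has exactly two Serre weights.

Our starting point is Huang's construction of non-admissible irreducible representations~\cite{Hua26}. He uses the splitting of $\GL_2(\mathcal O_F/\varpi^2)\to\GL_2(\Fq)$, available when $e>1$, to build small modules with nontrivial action of the first congruence subgroup $K_1$. He then perturbs the action of the Iwahori normalizer on vectors that are not fixed by the pro-$p$ Iwahori subgroup, adding generators of principal series. In~\cite{Hua26}, this couples different copies of one pair of weights. We use it to couple different weights. Section~\ref{sec:local} constructs the necessary modules in all degrees and for all $f$, as quotients of a single induced representation. Section~\ref{sec:diagrams} assembles them into a diagram and reduces irreducibility to the connectivity of a directed graph. Section~\ref{sec:connectivity} proves connectivity and deduces both theorems.

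\paragraph{Related work.}
The passage from diagrams to representations, and the use of the socle to prove irreducibility, are due to Pa\v{s}k\=unas~\cite{Pa04} and Breuil--Pa\v{s}k\=unas~\cite{BP12}. Diagrams with nontrivial $K_1$-action were also introduced by Le and Singh~\cite{LS26}. The filtration of functions on $\Fq^2$ by reduced monomials is that of Bardoe and Sin~\cite{BS00}. Arranging $W(\rbar)$ in a box and walking through it generalizes Schein's approach for $f=2$~\cite{Sch23}; our coordinates are a form of the extension graph of~\cite{LLHLM20}.

\paragraph{AI Statement.}
This paper, including its proofs, was written by an AI system.

\section{Notation and conventions}\label{sec:notation}

Throughout, $p$ is odd and $e>1$. Fix a uniformizer $\varpi$ of $F$, put $q=p^f$, and fix an embedding of the residue field $\Fq$ into $\Fpbar$. All representations are smooth and have coefficients in $\Fpbar$. Put $G=\GL_2(F)$ and $\Gamma=\GL_2(\Fq)$, and let $Z$ be the center of $G$. Let $K_n=1+\varpi^n\Mat_2(\mathcal O_F)$. Let $I\supset I_1$ be the inverse images in $K$ of the upper triangular and upper unipotent subgroups of $\Gamma$, and identify $H=I/I_1$ with the diagonal torus of $\Gamma$. The element
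\[
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}
\qquad\text{satisfies}\qquad
\Pi^{-1}\begin{pmatrix}\alpha&\beta\\ \varpi\gamma&\delta\end{pmatrix}\Pi
=\begin{pmatrix}\delta&\gamma\\ \varpi\beta&\alpha\end{pmatrix}.
\]
Put $N=\langle I,\Pi\rangle$. For a character $\chi$ of $H$, let $\chi^s$ be its conjugate by $\Pi$. Because $e>1$, we have $\mathcal O_F/\varpi^2=\Fq[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ the class of $\varpi$. Hence
\begin{equation}\label{eq:splitting}
K/K_2=(1+\varepsilon\Mat_2(\Fq))\rtimes\Gamma.
\end{equation}

Coordinates of $n\in\ZZ^f$ are indexed by $\ZZ/f\ZZ$, and $|n|=\sum_{i=0}^{f-1}n_ip^i$. Let $\be_i$ be the standard basis and $\one=\sum_i\be_i$. Inequalities, products and integer parts of vectors are taken coordinatewise. For $0\leq r\leq(p-1)\one$ and $b\in\ZZ/(q-1)$, put
\[
\sigma(r,b)=\bigotimes_{i}(\Sym^{r_i}\Fpbar^2)^{(i)}\otimes\det\nolimits^b,
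\]
where $(i)$ denotes the $i$th Frobenius twist. These are the Serre weights, without repetition. For $\sigma=\sigma(r,b)$, fix a generator $z_\sigma$ of the line $\sigma^{I_1}$. The group $H$ acts on it by $\chi_\sigma(\operatorname{diag}(\alpha,\delta))=\alpha^{|r|+b}\delta^b$. The weight
\[
\sigma^{[s]}=\sigma((p-1)\one-r,\ b+|r|)
\]
is different from $\sigma$ and has character $\chi_\sigma^s$. If $r\notin\{0,(p-1)\one\}$, then $\sigma$ is the only weight with character $\chi_\sigma$. Otherwise there are two such weights, $\sigma$ and $\sigma^{[s]}$.

Extend $\sigma$ to $KZ$ with $\varpi$ acting trivially. Then $\operatorname{End}_G(\cInd_{KZ}^G\sigma)=\Fpbar[T]$, where $T$ spans the operators supported on $KZ\Pi K$. An irreducible representation is supersingular if, after an unramified twist, it is a quotient of some $\cInd_{KZ}^G\sigma/T$. In that case $T$ has no nonzero eigenvalue for any weight~\cite{BL94}.

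\begin{lemma}\label{lem:hecke}
Let $\pi$ be a representation of $G$ on which $\varpi$ acts trivially, and let $\iota:\sigma\hookrightarrow\pi$ be a $K$-embedding. The image of $T\iota$ lies in the $K$-span of $\Pi\iota(z_\sigma)$. If $f=1$ and $T\iota=0$, this span is isomorphic to $\sigma^{[s]}$.
\end{lemma}

\begin{proof}
In $\cInd_{KZ}^G\sigma$, the $K$-span of $\Pi z_\sigma$ is $\Ind_I^K\chi_\sigma^s$. It contains a copy of $\sigma$, which defines a nonzero Hecke operator supported on $KZ\Pi K$. This copy is therefore $T\sigma$. When $f=1$, the quotient of $\Ind_I^K\chi_\sigma^s$ by it is $\sigma^{[s]}$.
\end{proof}

Now let $\rbar$ be irreducible. Its restriction to inertia is $\omega^h\oplus\omega^{qh}$ for some integer $h$, where $\omega$ is a fundamental character of niveau $2f$ compatible with our embedding. Following~\cite{Sch08}, in the normalization of~\cite{GLS15}, the weight $\sigma(r,b)$ belongs to $W(\rbar)$ if and only if there are $\kappa_i\in\{0,1\}$ and $0\leq t_i\leq e-1$ such that
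\begin{equation}\label{eq:serre}
h\equiv(q+1)b+\sum_{i=0}^{f-1}\Bigl((r_i+1+t_i)p^{i+f\kappa_i}+(e-1-t_i)p^{i+f(1-\kappa_i)}\Bigr)\pmod{q^2-1}.
\end{equation}
We call $\rbar$ \emph{generic} if one can choose $h=|s|+(q+1)m$ with $m\in\ZZ$ and $s\in\ZZ^f$ satisfying
\begin{equation}\label{eq:generic}
e+1\leq s_0\leq p-e,\qquad e\leq s_i\leq p-1-e\quad(1\leq i\leq f-1).
\end{equation}

\section{Local constructions and their socles}\label{sec:local}

Fix a weight $\sigma=\sigma(r,b)$. Let $\sigma^\Pi$ be the space of $\sigma$ with $g\in I$ acting through $\Pi^{-1}g\Pi$, and put
\[
X_\sigma=\Fpbar[K]\otimes_{\Fpbar[I]}\sigma^\Pi.
\]
In a $G$-representation containing $\sigma$, the $K$-span of $\Pi\sigma$ is a quotient of $X_\sigma$. The aim of this section is to find quotients of $X_\sigma$ with prescribed weights in the socle.

\subsection{A model for the dual of \texorpdfstring{$X_\sigma$}{X}}

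Realize each $\Sym^{r_i}$ on forms in $x_i,y_i$, with $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ acting, before the Frobenius twist, by $x_i\mapsto\alpha x_i+\gamma y_i$ and $y_i\mapsto\beta x_i+\delta y_i$. For $0\leq j\leq r$, put $j!=\prod_i j_i!$ and
\[
w_j=\frac1{j!}\prod_ix_i^{r_i-j_i}y_i^{j_i}.
\]
We take $z_\sigma=w_0$. On $\sigma^\Pi$, the element $g=\left(\begin{smallmatrix}\alpha&\beta\\ \varpi\gamma&\delta\end{smallmatrix}\right)\in I$ acts by
\begin{equation}\label{eq:I-action}
g\,w_j=(\alpha\delta)^b\sum_{0\leq l\leq j}\frac{\delta^{|r-j|}\gamma^{|j-l|}\alpha^{|l|}}{(j-l)!}\,w_l,
\end{equation}
where the entries are reduced modulo $\varpi$. In particular, $K_2$ acts trivially on $X_\sigma$.

Let $\cF_j$ be the space of functions $\phi:\Fq^2\setminus\{0\}\to\Fpbar$ on column vectors that are homogeneous of degree $2|j|-|r|$. Let $g\in\Gamma$ act on it by
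\begin{equation}\label{eq:Gamma-action}
(g\phi)(v)=\det(g)^{-(b+|r|-|j|)}\phi(g^{-1}v).
\end{equation}
For $A\in\Mat_2(\Fq)$, let $Q_A$ be the quadratic form $v\mapsto\det(Av,v)$.

\begin{lemma}\label{lem:model}
There is a $\Gamma$-equivariant isomorphism $X_\sigma^\vee\cong\bigoplus_{0\leq j\leq r}\cF_j$ under which $1+\varepsilon A$ acts by
\begin{equation}\label{eq:K1-action}
(\phi_j)_j\longmapsto\Bigl(\sum_{0\leq l\leq j}\frac{Q_A^{|j-l|}}{(j-l)!}\,\phi_l\Bigr)_j.
\end{equation}
The $K$-span of $1\otimes z_\sigma$ is the annihilator of $\bigoplus_{j\neq0}\cF_j$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a subgroup of $K/K_2$ by~\eqref{eq:splitting}, and let $B$ be its upper triangular subgroup. As a $\Gamma$-module, $X_\sigma=\Fpbar[\Gamma]\otimes_{\Fpbar[B]}\sigma^\Pi$. By~\eqref{eq:I-action}, an element of $B$ with diagonal $(\alpha,\delta)$ multiplies $w_j$ by $(\alpha\delta)^{b+|r|-|j|}\alpha^{2|j|-|r|}$. Linear forms $\lambda$ on $X_\sigma$ therefore correspond to families $(\phi_j)$ through
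\[
\lambda(k\otimes w_j)=\det(k)^{b+|r|-|j|}\phi_j(v),
\]
where $k\in\Gamma$ has first column $v$. This gives~\eqref{eq:Gamma-action} and the last assertion.

Next, $(1+\varepsilon A)^{-1}k=k(1-\varepsilon k^{-1}Ak)$. The lower left entry of $-k^{-1}Ak$ is $Q_A(v)/\det(k)$. Substituting this value for $\gamma$ in~\eqref{eq:I-action}, with $\alpha=\delta=1$, gives~\eqref{eq:K1-action}.
\end{proof}

\subsection{Quotients with prescribed weights in the socle}

Put
\[
\cN_\sigma=\{n\in\ZZ_{\geq0}^f:2\lfloor n/2\rfloor\leq r\}.
\]
Write $n=2j+\nu$, with $j=\lfloor n/2\rfloor$ and $\nu\in\{0,1\}^f$. For $n'=2j'+\nu'$, declare that $n\preceq n'$ if $j\leq j'$ and $\nu\leq\nu'$. Define
\begin{equation}\label{eq:shift}
r[n]_i=\begin{cases}r_i-n_i,&\nu_{i+1}=0,\\ p-2-(r_i-n_i),&\nu_{i+1}=1,\end{cases}
\qquad
b[n]=b+\frac{|r|-|r[n]|-(q-1)\nu_0}{2}.
\end{equation}
For $n\in\cN_\sigma$ we always have $r[n]\leq(p-1)\one$. Call $n\in\cN_\sigma$ \emph{effective} if $r[n]\geq0$, and in that case put $\sigma[n]=\sigma(r[n],b[n])$. The proof below shows that $b[n]$ is an integer. For example, $\sigma[0]=\sigma$ and $\sigma[\one]=\sigma^{[s]}$.

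\begin{proposition}\label{prop:quotient}
Let $\cA\subset\cN_\sigma$ be a set of effective elements, pairwise incomparable for $\preceq$, and put $\cA^0=\cA\cap\{0,1\}^f$. There is a quotient $Y$ of $X_\sigma$ containing $\bigoplus_{n\in\cA}\sigma[n]$ as a $K$-subrepresentation, with the following properties. Let $Y^0\subset Y$ be the $K$-span of the image of $1\otimes z_\sigma$.
\begin{enumerate}
\item The summands $\sigma[n]$ with $n\in\cA^0$ lie in $Y^0$, and the sum of the other summands meets $Y^0$ trivially.
\item If $\cA^0=\{\one\}$, then $Y^0=\sigma[\one]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi,\eta$ be the coordinates on $\Fq^2$, and put $\xi_i=\xi^{p^i}$ and $\eta_i=\eta^{p^i}$. For $n=2j+\nu\in\cN_\sigma$, define a multidegree $d(n)$ by
\[
d(n)_i=2p-2-r_i+n_i-p\nu_{i+1}.
\]
Then
\begin{equation}\label{eq:total-degree}
|d(n)|=(2-\nu_0)(q-1)+2|j|-|r|.
\end{equation}
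Hence a polynomial that is homogeneous of degree $d(n)_i$ in $(\xi_i,\eta_i)$ for each $i$ defines an element of $\cF_j$. Let $P(n)\subset\cF_j$ be the $\Gamma$-stable space of these functions; it is zero if some $d(n)_i$ is negative. Call a monomial in the $\xi_i,\eta_i$ \emph{reduced} if all its exponents are at most $p-1$. Let $R(n)\subset P(n)$ be the span of the reduced monomials of multidegree $d(n)$. We need three facts.

First, for fixed $j$, the reduced monomials of the multidegrees $d(2j+\nu)$ are linearly independent in $\cF_j$. Indeed, these multidegrees are distinct, since $d(n)_i$ determines $\nu_i$ modulo $p$. Reduced monomials form a basis of the functions on $\Fq^2$. So any relation on $\Fq^2\setminus\{0\}$ is a multiple of $(1-\xi^{q-1})(1-\eta^{q-1})$. This polynomial has terms of degrees $0$ and $2(q-1)$, whereas the degrees~\eqref{eq:total-degree} differ by at most $q-1$.

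Second, a non-reduced monomial of multidegree $d(n)$ lies in some $R(2j+\nu')$ with $\nu'\geq\nu$ and $\nu'\neq\nu$. Indeed, suppose that $\xi_i^p$ divides it. Then $d(n)_i\geq p$. As $n_i\leq r_i+1$, this forces $\nu_{i+1}=0$. Replacing $\xi_i^p$ by $\xi_{i+1}$ does not change the function, and gives a monomial of multidegree $d(n+\be_{i+1})$. The same applies to $\eta_i$, and we iterate.

Third, $Q_A^{p^i}$ is a quadratic form in $(\xi_i,\eta_i)$. Multiplication by it therefore maps $P(n)$ into $P(n+2\be_i)$ whenever $n+2\be_i\in\cN_\sigma$.

For a subset $\cU\subset\cN_\sigma$ that is upward closed for $\preceq$, put
\[
\cZ(\cU)=\bigoplus_{n\in\cU}R(n)\ \oplus\bigoplus_{\substack{0\leq j\leq r\\ 2j\not\leq r}}\cF_j\ \subset X_\sigma^\vee.
\]
By the second fact, $\cZ(\cU)$ contains $P(n)$ for each $n\in\cU$, so it is $\Gamma$-stable. By the third fact and~\eqref{eq:K1-action}, it is also $K_1$-stable.

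Take $\cU$ to be the upward closure of $\cA$. The elements of $\cA$ are minimal in $\cU$, so $\cU\setminus\cA$ is upward closed too. The operators $(1+\varepsilon A)-1$ strictly raise $j$, so $K_1$ acts trivially on $\cZ(\cU)/\cZ(\cU\setminus\cA)$. By the first two facts, this quotient is the direct sum, over $n=2j+\nu\in\cA$, of the $\Gamma$-modules
\begin{equation}\label{eq:graded-piece}
\bigotimes_i\overline S^{\,d(n)_i}(V^\vee)^{(i)}\otimes\det\nolimits^{-(b+|r|-|j|)}.
\end{equation}
Here $V$ is the standard representation, and $\overline S^{\,d}$ is the degree $d$ part of the symmetric algebra modulo $p$th powers of linear forms.

For $0\leq d\leq p-1$, the dual of $\overline S^{\,d}(V^\vee)$ is $\Sym^dV$. For $p-1\leq d\leq2p-2$, it is $\Sym^{2p-2-d}V\otimes\det^{d-p+1}$, by the perfect pairing into degree $2p-2$. The first case applies to $d(n)_i$ when $\nu_{i+1}=1$, and the second when $\nu_{i+1}=0$. Thus the dual of~\eqref{eq:graded-piece} is the weight with parameter $r[n]$ and determinant exponent
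\[
b+|r|-|j|+\tfrac12\bigl(|d(n)|-|r[n]|\bigr)=b[n]+q-1,
\]
where we used~\eqref{eq:total-degree}. In other words, it is $\sigma[n]$.

Now set $Y=\cZ(\cU)^\vee$. This is a quotient of $X_\sigma$ containing $\bigoplus_{n\in\cA}\sigma[n]$. As a vector space, it is graded by $j$, and $\sigma[n]$ lies in degree $\lfloor n/2\rfloor$. By Lemma~\ref{lem:model}, $Y^0$ is the part of degree zero. This proves (1). If $\cA^0=\{\one\}$, the degree zero part of $\cZ(\cU)$ is $R(\one)$, which proves (2).
\end{proof}

\begin{remark}
Let $f=1$. For $\cA=\{1\}$ and $2\leq r\leq p-3$, the components of $Y$ in degrees zero and one are $\Sym^{p-1-r}$ and $\Sym^{p+1-r}$, up to twist, as in the extension $E'$ of~\cite[Section~3]{Hua26}. Adding $2j$ to $\cA$ enlarges the component of degree $j$ to a full principal series, whose subrepresentation $\sigma(r-2j,b+j)$ lies in the socle of $Y$. This is the analogue of Huang's perturbation.
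\end{remark}

\section{From graphs to smooth representations}\label{sec:diagrams}

\subsection{Linking systems and diagrams}

\begin{definition}\label{def:system}
Let $\Sigma$ be a nonempty set of Serre weights. A \emph{linking system} on $\Sigma$ consists of a set $\cA_\sigma\subset\cN_\sigma$ of pairwise incomparable effective elements for each $\sigma\in\Sigma$, subject to three conditions.
\begin{enumerate}
\item The weights $\sigma[n]$, for $n\in\cA_\sigma$, are distinct elements of $\Sigma\setminus\{\sigma\}$.
\item The set $\cA_\sigma^0=\cA_\sigma\cap\{0,1\}^f$ is nonempty.
\item If $\one\in\cA_\sigma$, then $\one\in\cA_{\sigma^{[s]}}$.
\end{enumerate}
Its \emph{graph} has vertex set $\Sigma$ and an arrow $\sigma\to\sigma[n]$ for each $n\in\cA_\sigma$. We call $\sigma$ \emph{paired} if $\one\in\cA_\sigma$. In that case $\cA_\sigma^0=\{\one\}$, by incomparability.
\end{definition}

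Fix a linking system. For each arrow, choose $\lambda_{\sigma,n}\in\Fpbar^\times$, with $\lambda_{\sigma,\one}=1$. Let $\Omega_\tau$ be an injective envelope of $\tau$ in the category of smooth $K$-representations, and put
\[
S=\bigoplus_{\tau\in\Sigma}\tau\ \subset\ \Omega=\bigoplus_{\tau\in\Sigma}\Omega_\tau.
\]
Let $Y_\sigma$ be the quotient of $X_\sigma$ attached to $\cA_\sigma$ by Proposition~\ref{prop:quotient}. For $n\in\cA_\sigma$, fix $x_{\sigma,n}\in X_\sigma$ whose image generates the $I_1$-fixed line of $\sigma[n]\subset Y_\sigma$. By Proposition~\ref{prop:quotient}(2), we may take $x_{\sigma,\one}=1\otimes z_\sigma$.

There is a $K$-map $\theta_\sigma:X_\sigma\to\Omega$, factoring through $Y_\sigma$, such that
\begin{equation}\label{eq:theta}
\theta_\sigma(x_{\sigma,n})=\lambda_{\sigma,n}z_{\sigma[n]}\quad(n\in\cA_\sigma),
\qquad
\theta_\sigma(1\otimes z_\sigma)\in\bigoplus_{n\in\cA_\sigma^0}\Omega_{\sigma[n]}.
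\end{equation}
Indeed, the first condition defines $\theta_\sigma$ on $\bigoplus_n\sigma[n]$. Extend its restriction to the summands with $n\in\cA_\sigma^0$ to a map from $Y_\sigma^0$ into the injective module $\bigoplus_{n\in\cA_\sigma^0}\Omega_{\sigma[n]}$. By Proposition~\ref{prop:quotient}(1), this is compatible with the map on the other summands. Then extend to $Y_\sigma$, using the injectivity of $\Omega$.

Define $\varphi:S\to\Omega$ by $\varphi(v)=\theta_\sigma(1\otimes v)$ for $v\in\sigma$. It satisfies
\begin{equation}\label{eq:twisted}
g\,\varphi(v)=\varphi(\Pi^{-1}g\Pi\,v)\qquad(g\in I).
\end{equation}
Put
\[
D_0=S+\sum_{\sigma\in\Sigma}\theta_\sigma(X_\sigma),\qquad D_1=S+\varphi(S).
\]
Then $D_0$ is a finite-dimensional $K$-representation with socle $S$, and $D_1$ is an $I$-subrepresentation. Let $\varpi$ act trivially on both.

\begin{lemma}\label{lem:Pi}
The formula $\Pi(v+\varphi(w))=\varphi(v)+w$, for $v,w\in S$, extends the $I$-action on $D_1$ to an action of $N$.
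\end{lemma}

\begin{proof}
Let $S_0$ be the span of the $z_\sigma$ with $\sigma$ paired. For such $\sigma$ we have $\varphi(z_\sigma)=z_{\sigma^{[s]}}$. By condition (3), $\varphi$ therefore restricts to an involution of $S_0$. We claim that
\begin{equation}\label{eq:overlap}
\{w\in S:\varphi(w)\in S\}=S_0.
\end{equation}

Suppose that $\sigma=\sigma(r,b)$ is not paired, and choose $n\in\cA_\sigma^0$. Then $n\notin\{0,\one\}$, so there are indices $i,i'$ with $(n_i,n_{i+1})=(0,1)$ and $(n_{i'},n_{i'+1})=(1,0)$. We have $r[n]_i=p-2-r_i$ and $r[n]_{i'}=r_{i'}-1$. Since $n$ is effective, $r\notin\{0,(p-1)\one\}$. The first equality also shows that $\sigma[n]\neq\sigma^{[s]}$. Thus $\sigma$ is the only weight with character $\chi_\sigma$, and $\sigma[n]$ does not have character $\chi_\sigma^s$.

The component of $\varphi(z_\sigma)$ in $\Omega_{\sigma[n]}$ is nonzero, because $1\otimes z_\sigma$ generates $Y_\sigma^0\supset\sigma[n]$. This component is $I_1$-fixed with character $\chi_\sigma^s$, so it does not lie in $\sigma[n]$. Hence $\varphi(z_\sigma)\notin S$. Decomposing into $H$-eigenspaces, we obtain~\eqref{eq:overlap} for $w\in S^{I_1}$.

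In particular, $\varphi$ is injective on $S^{I_1}$. Its kernel is $I$-stable, so $\varphi$ is injective. If now $\varphi(w)\in S$, then $\varphi(w)$ is fixed by $K_1$. By~\eqref{eq:twisted}, $w$ is fixed by $\Pi^{-1}K_1\Pi$, which contains the upper unipotent subgroup of $K$. So $w\in S^{I_1}$, and~\eqref{eq:overlap} follows.

If $v+\varphi(w)=0$, then $w\in S_0$ and $\varphi(v)=-\varphi^2(w)=-w$. The operator $\Pi$ is thus well defined, and it is an involution. Its compatibility with $I$ follows from~\eqref{eq:twisted}.
\end{proof}

\subsection{Irreducibility and parameters}

We use the following form of~\cite[Theorem~9.8]{BP12}, valid for odd $p$. Let $D_0$ be a finite-dimensional $KZ$-representation on which $\varpi$ acts trivially. Let $D_1\subset D_0$ be an $IZ$-subrepresentation whose action is extended to $N$. Then there is a smooth $G$-representation containing $D_0$ as a $KZ$-representation and $D_1$ as an $N$-representation, whose restriction to $K$ is an injective envelope of $D_0$.

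\begin{proposition}\label{prop:criterion}
Suppose that $\Sigma$ carries a linking system whose graph is strongly connected. Then there is an irreducible admissible supersingular representation $\pi$ of $G$ with $\soc_K\pi\cong\bigoplus_{\sigma\in\Sigma}\sigma$. If $\Sigma$ has more than two elements, there is a family of pairwise non-isomorphic such representations, indexed by $\Fpbar^\times$, all with the same central character.
\end{proposition}

\begin{proof}
Apply the quoted theorem to the pair $(D_0,D_1)$ of Lemma~\ref{lem:Pi}, and let $\pi$ be the $G$-subrepresentation generated by $S$. In $\pi$ we have
\begin{equation}\label{eq:theta-in-pi}
\theta_\sigma(k\otimes v)=k\Pi v\qquad(k\in K,\ v\in\sigma).
\end{equation}
Thus $D_0\subset\pi$. Moreover, $\soc_K\pi=S$ is finite-dimensional, so $\pi$ is admissible.

A nonzero subrepresentation $\pi'\subset\pi$ meets $S$. Since $S$ is multiplicity-free, $\pi'$ contains some $\sigma\in\Sigma$. By~\eqref{eq:theta} and~\eqref{eq:theta-in-pi}, it then contains $\sigma[n]$ for every $n\in\cA_\sigma$. Strong connectivity gives $S\subset\pi'$, so $\pi$ is irreducible.

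The $K$-span of $\Pi z_\sigma$ lies in $\bigoplus_{n\in\cA_\sigma^0}\Omega_{\sigma[n]}$. By condition (1), it contains no copy of $\sigma$. By Lemma~\ref{lem:hecke}, $T$ kills the inclusion of $\sigma$, so $\pi$ is supersingular. Its central character is that of $\sigma$, with $\varpi$ acting trivially.

Finally, suppose that the representations attached to two families $(\lambda_{\sigma,n})$ and $(\mu_{\sigma,n})$ are isomorphic. An isomorphism acts on each $\sigma\subset S$ by a scalar $c_\sigma\neq0$. Evaluating~\eqref{eq:theta-in-pi} at $x_{\sigma,n}$ gives
\[
\lambda_{\sigma,n}\,c_{\sigma[n]}=c_\sigma\,\mu_{\sigma,n}.
\]
The product of the parameters along a directed cycle is therefore an isomorphism invariant. If $\Sigma$ has more than two elements, strong connectivity requires an arrow with $n\neq\one$, and this arrow lies on a simple directed cycle. Varying its parameter alone gives the family.
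\end{proof}

\section{Connectivity and proofs of the theorems}\label{sec:connectivity}

\subsection{Totally ramified extensions}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $\pi$ be irreducible, admissible and supersingular. It has a central character, and after an unramified twist we may assume that $\varpi$ acts trivially. If $\sigma$ is a Serre weight of $\pi$, then $T$ has an eigenvector in $\Hom_K(\sigma,\pi)$, necessarily with eigenvalue zero. Lemma~\ref{lem:hecke} shows that $\sigma^{[s]}$ is a Serre weight of $\pi$. So the conditions are necessary.

Conversely, suppose that $\Sigma$ satisfies them. It is a disjoint union of pairs $\{\sigma,\sigma^{[s]}\}$. Each pair consists of all the weights whose character lies in $\{\chi_\sigma,\chi_\sigma^s\}$. We claim that for distinct pairs $P,P'$ there are $\sigma=\sigma(r,b)\in P$ and $1\leq j\leq r/2$ with
\[
\sigma[2j]=\sigma(r-2j,b+j)\in P'.
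\]

Let $\psi$ be the character $\operatorname{diag}(\alpha,\delta)\mapsto\alpha\delta^{-1}$ of $H$, so that $\sigma[2j]$ has character $\chi_\sigma\psi^{-j}$. Pick $\sigma=\sigma(r,b)\in P$ and $\tau\in P'$. Their central characters agree, so $\chi_\tau=\chi_\sigma\psi^{-j}$ for an integer $j$, which we may take within distance $(p-1)/2$ of $r/2$. Replacing $\tau$ by $\tau^{[s]}$ replaces $j$ by $r-j$. We may thus assume that
\[
-(p-1-r)/2\leq j\leq r/2.
\]
Since $P\neq P'$, we have $j\neq0$. If $j>0$, then $\sigma[2j]\in P'$. If $j<0$, then $\sigma^{[s]}[-2j]$ has character $\chi_\sigma^s\psi^{j}=\chi_\tau^s$, and so lies in $P'$. This proves the claim.

If $\Sigma$ is a single pair, put $\cA_\sigma=\{1\}$ for both of its elements. Otherwise, arrange the pairs in a cycle. In each pair, choose $\sigma$ and $j\geq1$ such that $\sigma[2j]$ lies in the next pair, and put
\[
\cA_\sigma=\{1,2j\},\qquad\cA_{\sigma^{[s]}}=\{1\}.
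\]
The elements $1$ and $2j$ are effective and incomparable. We obtain a linking system with strongly connected graph, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{The weights of a generic Galois representation}

Let $\rbar$ be generic, with $s$ and $m$ as in~\eqref{eq:generic}. Put
\[
M=2e-1\geq3,\qquad\cB=\{0,\dots,M\}^f,\qquad
h_0=s_0-e,\qquad h_i=s_i-e+1\quad(1\leq i\leq f-1).
\]
For $x\in\cB$, define $c(x)\in\{0,1\}^f$ by
\[
c_i\equiv x_{i+1}\quad(0\leq i\leq f-2),\qquad c_{f-1}\equiv x_0+1\pmod2.
\]
Put $\sigma_x=\sigma(r(x),b(x))$, where
\begin{equation}\label{eq:box}
r(x)_i+1=\begin{cases}h_i+x_i,&c_i=0,\\ p-h_i-x_i,&c_i=1,\end{cases}
\qquad
b(x)=m+\frac{|s|-e|\one|-|r(x)|-(q-1)c_{f-1}}2.
\end{equation}
By~\eqref{eq:generic}, we have $1\leq h_i+x_i\leq p-1$. Define a vector of signs $\delta(x)$ by $\delta_i(x)=-1$ if $c_i=0$ and $\delta_i(x)=1$ if $c_i=1$.

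\begin{lemma}\label{lem:box}
The map $x\mapsto\sigma_x$ is a bijection from $\cB$ onto $W(\rbar)$. If $n\geq0$ and $x+\delta(x)n\in\cB$, then $n$ is an effective element of $\cN_{\sigma_x}$, and
\[
\sigma_x[n]=\sigma_{x+\delta(x)n}.
\]
\end{lemma}

\begin{proof}
Put $u_i=r_i+2+2t_i-e$ and $v_i=(-1)^{\kappa_i}u_i$. Then~\eqref{eq:serre} reads
\begin{equation}\label{eq:serre-rewritten}
|s|+(q+1)m\equiv|v|+(q+1)\Bigl(b+\sum_i(e-1-t_i+\kappa_iu_i)p^i\Bigr)\pmod{q^2-1}.
\end{equation}
Given $r$, $t$ and $\kappa$, there is a solution $b$ if and only if $|s|\equiv|v|\pmod{q+1}$, and it is then unique. This congruence is equivalent to the existence of integers $c_0,\dots,c_{f-1}$ with
\begin{equation}\label{eq:carries}
s_i-v_i=pc_i-c_{i-1}\quad(0\leq i\leq f-1),
\end{equation}
where, in this proof only, $c_{-1}$ denotes $-c_{f-1}$. In that case $|s|-|v|=(q+1)c_{f-1}$.

We have $2-e\leq u_i\leq p+e-1$. By~\eqref{eq:generic}, $s_i-v_i$ therefore lies in $[1-p,2p-2]$ for $i\neq0$, and in $[2-p,2p-1]$ for $i=0$. For $i\neq0$, it follows that $c_i\geq2$ implies $c_{i-1}\geq2$, and that $c_i\leq-1$ implies $c_{i-1}\leq-1$. Likewise, $c_0\geq2$ implies $c_{f-1}\leq-1$, and $c_0\leq-1$ implies $c_{f-1}\geq2$. Any $c_i\notin\{0,1\}$ would thus force both $c_0\geq2$ and $c_0\leq-1$. Hence $c\in\{0,1\}^f$.

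If $c_i=0$, then $v_i\geq e$, so $\kappa_i=0$. If $c_i=1$, then $v_i\leq-e$, so $\kappa_i=1$. Thus $\kappa=c$. Put $t_i'=e-1-t_i$ if $c_i=0$ and $t_i'=t_i$ if $c_i=1$, and set
\[
x_0=2t_0'+1-c_{f-1},\qquad x_i=2t_i'+c_{i-1}\quad(i\neq0).
\]
This is a bijection between the pairs $(c,t)$ and $\cB$, and~\eqref{eq:carries} becomes $r=r(x)$. Since
\[
2(e-1-t_i+\kappa_iu_i)=e+r_i-v_i,
\]
the solution of~\eqref{eq:serre-rewritten} is $b(x)$, which is in particular an integer. Conversely, each $x\in\cB$ gives a solution. So $W(\rbar)=\{\sigma_x:x\in\cB\}$.

Suppose that $\sigma_x=\sigma_{x'}$, and put $c=c(x)$ and $c'=c(x')$. The formula for $b$ gives $c_{f-1}=c'_{f-1}$. If $c_i=c_i'$, the formula for $r$ gives $x_i=x_i'$, and hence $c_{i-1}=c'_{i-1}$. Descending induction on $i$ shows that $x=x'$.

Finally, let $x'=x+\delta(x)n\in\cB$. Then $r(x)_i-n_i+1$ equals $h_i+x_i'$ or $p-h_i-x_i'$, so $0\leq r(x)_i-n_i\leq p-2$. This shows that $n$ lies in $\cN_{\sigma_x}$ and is effective. Moreover, $c_i(x')\neq c_i(x)$ exactly when $n_{i+1}$ is odd. Comparing~\eqref{eq:shift} with~\eqref{eq:box} gives $\sigma_x[n]=\sigma_{x'}$.
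\end{proof}

Assume from now on that $f\geq2$. A \emph{step} in coordinate $i$ is a move $x\to x+\delta_i(x)\be_i$ that stays in $\cB$. Let $\ell_i(x)$ be the number of consecutive such steps available at $x$. Thus $\ell_i=x_i$ if $\delta_i=-1$, and $\ell_i=M-x_i$ if $\delta_i=1$. A step in coordinate $i$ reverses $\delta_{i-1}$ and no other sign. Its effect on $\ell$ is
\begin{equation}\label{eq:step}
\ell_i\mapsto\ell_i-1,\qquad\ell_{i-1}\mapsto M-\ell_{i-1}.
\end{equation}
Call $x$ a \emph{source} if $\ell_i(x)=M$ for all $i$; equivalently, no step ends at $x$. Call $x$ \emph{interior} if $1\leq x_i\leq M-1$ for all $i$; equivalently, $1\leq\ell_i(x)\leq M-1$ for all $i$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item Some step is available at every point of $\cB$.
\item Sources exist only if $f$ is odd, and distinct sources differ in every coordinate.
\item Any two points that are not sources are joined, in both directions, by sequences of steps that avoid the sources.
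\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $c(x)$,
\[
\prod_i\delta_i(x)=(-1)^{f+1+\sum_ix_i}.
\]
Recall that $M$ is odd. If every $\ell_i$ vanished, we would have $\delta_i=-(-1)^{x_i}$ for all $i$, contradicting this formula. At a source, $x_i\in\{0,M\}$ and $\delta_i=(-1)^{x_i}$. This forces $f$ to be odd, and shows that $x_i$ determines $x_{i+1}$. Parts (1) and (2) follow.

For (3), we first show that an interior point can be reached from any point at which some $\ell_i$ is positive. If some $\ell_i$ is zero, choose $i$ with $\ell_i=0<\ell_{i+1}$, and step in coordinate $i+1$. By~\eqref{eq:step}, this increases $\sum_i\ell_i$ by $M-1$. Repeating, we arrive at a point where all $\ell_i$ are positive. If they are all equal to $M$, step twice in coordinate $0$; this replaces $\ell_0$ by $M-2\geq1$ and leaves the others unchanged. Now, as long as the point is not interior, there is an $i$ with $\ell_i=M$ and $1\leq\ell_{i-1}\leq M-1$. A step in coordinate $i$ keeps all entries of $\ell$ positive and reduces the number equal to $M$. We therefore reach an interior point.

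Reversed steps obey the same rule~\eqref{eq:step}, with $\ell_i$ replaced by $M-\ell_i$. The same argument thus shows that every point other than a source can be reached from an interior point.

It remains to join interior points to one another. From an interior point $x$, a single step reaches $x+\delta_i(x)\be_i$. To reach $x-\delta_i(x)\be_i$, step successively in the coordinates
\[
i+1,\ i+2,\ \dots,\ i+f-1,\quad i,\quad i+1,\ i+2,\ \dots,\ i+f-1.
\]
Each of the first $f-1$ steps is taken in its original direction, since the following coordinate has not yet moved. Each later step is taken in the opposite direction, since the following coordinate is displaced by one. The last $f-1$ steps therefore undo the first $f-1$, and the path stays in $\cB$. So we can move from $x$ to any neighboring point, and the interior points are all joined. No step ends at a source, so none of these paths meets one.
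\end{proof}

\begin{proposition}\label{prop:connected}
If $f\geq2$ and $\rbar$ is generic, then $W(\rbar)$ carries a linking system whose graph is strongly connected.
\end{proposition}

\begin{proof}
Identify $W(\rbar)$ with $\cB$ by Lemma~\ref{lem:box}. For a source $a$, put $a^*=a+\delta(a)$. This is an interior point with $\sigma_{a^*}=\sigma_a^{[s]}$, $\delta(a^*)=-\delta(a)$ and $\ell(a^*)=\one$. By Lemma~\ref{lem:walk}(2), the points $a^*$ attached to distinct sources differ in every coordinate. Call a point \emph{ordinary} if it is neither a source nor of the form $a^*$. Define
\begin{align*}
\cA_x&=\{\be_i:\ell_i(x)\geq1\}\cup\{2\be_i:\ell_i(x)\geq2\}&&\text{for $x$ ordinary},\\
\cA_a&=\{\one\}\cup\{\one+\be_i:i\in\ZZ/f\ZZ\},\qquad\cA_{a^*}=\{\one\}&&\text{for $a$ a source}.
\end{align*}
Each of these sets consists of pairwise incomparable elements; for $\cA_a$, note that $\one+\be_i=2\be_i+(\one-\be_i)$. Lemma~\ref{lem:box} gives effectivity and condition (1) of Definition~\ref{def:system}. Condition (2) follows from Lemma~\ref{lem:walk}(1). Condition (3) holds because the paired points are exactly the $a$ and $a^*$.

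Every step from an ordinary point is an arrow of the graph. We claim that every step from a point $a^*$ can be replaced by a directed path. Fix $i$, and put
\[
y=a^*-\delta_i(a^*)\be_i=a+\delta(a)(\one+\be_i).
\]
The point $y$ differs from $a^*$ in exactly one coordinate, so it is ordinary. Moreover, $\delta_i(y)=\delta_i(a^*)$ and $\ell_i(y)=2$. The elements $\one$, $\one+\be_i$ and $2\be_i$ thus give arrows
\[
a^*\longrightarrow a\longrightarrow y\longrightarrow a^*+\delta_i(a^*)\be_i,
\]
as claimed. By Lemma~\ref{lem:walk}(3), all points other than the sources lie in one strongly connected component. Each source $a$ belongs to it as well, through the arrows $a^*\to a$ and $a\to a^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rbar$ is generic, then $W(\rbar)$ has $(2e)^f>2$ elements by Lemma~\ref{lem:box}. For $f\geq2$, the theorem now follows from Propositions~\ref{prop:connected} and~\ref{prop:criterion}.

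Let $f=1$, and let $\rbar$ be any irreducible representation. We check the conditions of Theorem~\ref{thm:classification}. By~\eqref{eq:serre}, the weight $\sigma(r,b)$ lies in $W(\rbar)$ if and only if, for some $0\leq t\leq e-1$, the integer $h$ is congruent modulo $p^2-1$ to $A+pB$ or to $pA+B$, where
\[
(A,B)=(b+r+1+t,\ b+e-1-t).
\]
The congruence $h\equiv A+pB$ can be solved for $b$ exactly when $h\equiv r+2+2t-e\pmod{p+1}$. For each $t$, the values $0\leq r\leq p-1$ miss a single residue, and the residues missed for $t=0$ and $t=1$ are different. So $W(\rbar)$ is nonempty. Reduction modulo $p-1$ gives $h\equiv2b+r+e$, so all its elements have the same central character. Finally, replacing $(r,b,t)$ by $(p-1-r,b+r,e-1-t)$ replaces $(A,B)$ by $(B+p,A-1)$, and
\[
p(B+p)+(A-1)\equiv A+pB,\qquad(B+p)+p(A-1)=pA+B.
\]
Hence $W(\rbar)$ is stable under $\sigma\mapsto\sigma^{[s]}$, and Theorem~\ref{thm:classification} applies.
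\end{proof}

\begin{remark}
The arrows with $n\in\{0,1\}^f$ are those visible in the $K$-span of $\Pi z_\sigma$, on which $K_1$ acts trivially. For even $f$ there are no sources, and these arrows suffice. For $f=1$, they never leave a pair $\{\sigma,\sigma^{[s]}\}$. For odd $f\geq3$, the only such arrow that can end at a source $a$ is $a^*\to a$. Using it forces both $a$ and $a^*$ to be paired, so that no such arrow leaves $\{a,a^*\}$. Our construction therefore needs the nontrivial $K_1$-action whenever $f$ is odd.

For $f\geq2$, genericity forces $e\leq(p-1)/2$, and we have not treated non-generic $\rbar$. Proposition~\ref{prop:criterion} itself has no genericity hypothesis, but we have not established connectivity in that case. Nor do we claim that the representations constructed here occur in the cohomology of Shimura curves.
\end{remark}

\end{document}
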